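\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{Delta systems with a core of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is a \textit{Delta system} if all its pairs have the same intersection, called the \textit{core}. Duke and Erd\H{o}s asked for the maximum size $f(n,k,\ell,s)$ of a family of $k$-element subsets of $[n]$ containing no Delta system with $s$ members and a core of size $\ell$. In 1987, Frankl and F\"uredi conjectured one asymptotic formula for $k\ge 2\ell+1$ and another for $k\le 2\ell$, and proved the first for $k\ge 2\ell+3$. We prove the first formula for $k=2\ell+2$, together with a stability theorem, and we show that the second is false, in some cases by a factor exponential in $k$. We also determine $f(n,k,k-2,s)$ asymptotically for all $k\ge4$ and $s\ge2$. This completes the asymptotic solution of the Duke--Erd\H{o}s problem for $4$-uniform families.
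\end{abstract}

\section{Introduction}

The Erd\H{o}s--Rado Theorem~\cite{ER} states that every large enough family of $t$-element sets contains a \textit{Delta system} with $s$ members, that is, $s$ distinct sets any two of which have the same intersection. This intersection is the \textit{core}. Write $\phi(t,s)$ for the maximum size of a family of $t$-element sets with no such Delta system. Abbott, Hanson and Sauer~\cite{AHS} showed that $\phi(2,s)$ is $s(s-1)$ for odd $s$ and $s(s-3/2)$ for even $s$.

Throughout, $k>\ell\ge1$ and $s\ge2$ are fixed, $[n]=\{1,\dots,n\}$, and asymptotic notation refers to $n\to\infty$. A family is \textit{$(\ell,s)$-free} if it contains no Delta system with $s$ members whose core has size exactly $\ell$. In 1977, Duke and Erd\H{o}s~\cite{DE} asked for the maximum size $f(n,k,\ell,s)$ of an $(\ell,s)$-free subfamily of $\binom{[n]}{k}$. The main general result is due to Frankl and F\"uredi~\cite{FF87}.

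\begin{thm}[Frankl--F\"uredi]\label{thm:FF}
If $k\ge 2\ell+3$, then $f(n,k,\ell,s)=(\phi(\ell+1,s)+o(1))\binom{n}{k-\ell-1}$.
\end{thm}

There are two classical constructions. Let $\K$ be a family of $\phi(\ell+1,s)$ sets of size $\ell+1$ containing no Delta system with $s$ members, and let $Y$ be its union. Put $d=k-\ell$, and let $\mathcal P$ be a largest family of $(\ell+sd-1)$-subsets of $[n]$ in which no $\ell$-set is covered twice. The families
\begin{eqnarray*}
\A &=& \{F\in\textstyle\binom{[n]}{k}: F\cap Y\in\K\},\\
\B &=& \{F\in\textstyle\binom{[n]}{k}: F\subseteq P \text{ for some }P\in\mathcal P\}
\end{eqnarray*}
are $(\ell,s)$-free. Frankl and F\"uredi~\cite{FF87} conjectured that $\A$ is asymptotically optimal for $k\ge2\ell+1$, and that $\B$ is asymptotically optimal otherwise.

\begin{conj}[Frankl--F\"uredi]\label{conj:FF}
With $d=k-\ell$,
\[
f(n,k,\ell,s)=(1+o(1))\cdot
\begin{cases}
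\phi(\ell+1,s)\binom{n}{k-\ell-1} & \text{if } k\ge 2\ell+1,\\[4pt]
\binom{sd-1}{d}\binom{k}{d}^{-1}\binom{n}{\ell} & \text{if } k\le 2\ell.
\end{cases}
\]
\end{conj}

For $d=1$ this is a consequence of R\"odl's packing theorem. For $k=3$ and $\ell=1$ it follows from the exact result of Chung and Frankl~\cite{CF}. For $s=2$ it holds when $k\ge2\ell+2$ or $d$ is a prime power~\cite{F83,FF85}. More recently, Buci\'c, Dragani\'c, Sudakov and Tran~\cite{BDST} for $k=4$, and Brada\v{c}, Buci\'c and Sudakov~\cite{BBS} in general, determined $f(n,k,\ell,s)$ up to a factor depending only on $k$. Kupavskii and Noskov extended Theorem~\ref{thm:FF} to large $k$~\cite{KN1}, and obtained stability and exact results in its range~\cite{KN2}. See the survey~\cite{K} for more on the problem. To our knowledge, for $s\ge3$ no case of the conjecture with $4\le k\le2\ell+2$ and $d\ge2$ had been decided.

In this paper, we prove the conjecture for $k=2\ell+2$ and disprove it in general. The first of our main theorems is the following.

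\begin{thm}\label{thm:main}
Let $k\ge2\ell+2$, $r=k-\ell-1$ and $\phi=\phi(\ell+1,s)$. Then
\[
f(n,k,\ell,s)=\phi\binom{n}{r}+O(n^{r-1}).
\]
Moreover, let $\F\subseteq\binom{[n]}{k}$ be $(\ell,s)$-free with $|\F|=(\phi-o(1))\binom nr$. Then there is a family of $\phi$ sets of size $\ell+1$, containing no Delta system with $s$ members, each of which lies in $(1-o(1))\binom nr$ members of $\F$.
\end{thm}

For $\ell=1$ and odd $s$, stability leads to an exact result. Fix disjoint $s$-sets $A,B\subseteq[n]$, and let
\[
\E=\{F\in\textstyle\binom{[n]}{k}: F\cap(A\cup B)\neq\emptyset,\ |F\cap A|\ne1,\ |F\cap B|\neq1\}.
\]
The exact value of $f(n,k,1,s)$ for odd $s$ and large $n$ was found for $k=3$ in~\cite{CF} and for $k\ge5$ in~\cite{KN2}. The next theorem supplies the case $k=4$.

\begin{thm}\label{thm:exact}
Let $s\ge3$ be odd, let $k\ge4$, and let $n$ be large enough. Up to isomorphism, $\E$ is the unique largest $(1,s)$-free subfamily of $\binom{[n]}{k}$. In particular,
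\[
f(n,4,1,s)=s(s-1)\binom{n-2s}{2}+2\binom s3(n-2s)+2\binom s4+\binom s2^2 .
\]
\end{thm}

Our second main theorem solves the case $d=2$ asymptotically. The conjecture turns out to fail there exactly when $k=4$ and $s$ is odd.

\begin{thm}\label{thm:two}
Let $k\ge4$ and $s\ge2$, and put
\[
\lambda=\begin{cases} s(s-1)/3 & \text{if $k=4$ and $s$ is odd},\\[2pt]
(2s-1)(s-1)\big/\binom k2 & \text{otherwise}.\end{cases}
\]
Then $f(n,k,k-2,s)\le\lambda\binom{n}{k-2}$ for all $n$, and $f(n,k,k-2,s)=(\lambda-o(1))\binom n{k-2}$.
\end{thm}

For example, $f(n,4,2,3)\sim2\binom n2$, whereas the conjectured value is $\frac53\binom n2$. Theorems~\ref{thm:main} and~\ref{thm:two}, with the case $d=1$, determine $f(n,4,\ell,s)$ asymptotically for all $\ell$ and $s$. In higher uniformity the conjecture fails by much more.

\begin{thm}\label{thm:false}
If $k\le2\ell$ and $d=k-\ell$, then
\[
f(n,k,\ell,s)\ge\left((s-1)^d\binom{\ell+1}{d}^{-1}-o(1)\right)\binom n\ell .
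\]
Consequently, Conjecture~\ref{conj:FF} fails for $k=2\ell$ whenever $\ell\ge3$ and $s$ is large in terms of $\ell$. There is also an absolute constant $\ell_0$ such that it fails by a factor of at least $e^{\ell/50}$ whenever $\ell\ge\ell_0$, $s\ge3$ and $1.96\ell\le k\le2\ell$.
\end{thm}

We use the Delta system method to prove Theorem~\ref{thm:main}. The starting point is the approach of O'Neill and Verstra\"ete~\cite{OV} to non-trivial $d$-wise intersecting families, which goes back to Deza, Erd\H{o}s and Frankl~\cite{DEF}: collect the sets of large core degree, and show that they inherit an intersection condition from the family. Usually ``large'' means large enough for a greedy argument. Here we show that core degree $s$ is already enough, at the cost of a constant factor. The proof of Theorem~\ref{thm:two} sorts sets into three classes by degree and assigns weights, as Chung and Frankl~\cite{CF} did for triple systems.

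Section~\ref{sec:prelim} contains the constructions and two lemmas on graphs. The Delta system method is set up and applied in Section~\ref{sec:delta}. Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in Section~\ref{sec:proof1}, and Theorems~\ref{thm:two} and~\ref{thm:false} in Section~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

This section collects the facts that do not need the Delta system method.

\subsection{Basic Properties}

The \textit{link} of a set $X$ in a family $\F$ is $\F(X)=\{F\setminus X:X\subseteq F\in\F\}$. Thus $\F$ is $(\ell,s)$-free if and only if no link of an $\ell$-set contains $s$ pairwise disjoint members. We write $\partial_j\F$ for the family of $j$-sets contained in a member of $\F$.

We use Lov\'asz's form of the Kruskal--Katona Theorem~\cite{L}. It states that if $\X$ is a non-empty family of $r$-sets, $r\ge2$, and $|\partial_{r-1}\X|=\binom{x}{r-1}$ with $x\ge r-1$ real, then $|\X|\le\binom xr$. For $\X\subseteq\binom{[n]}r$ it follows that
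\begin{equation}\label{eq:KK}
|\X|\le|\partial_{r-1}\X|^{r/(r-1)}\qquad\text{and}\qquad
\frac{|\X|}{\binom nr}\le\left(\frac{|\partial_{r-1}\X|}{\binom n{r-1}}\right)^{r/(r-1)}.
\end{equation}

The following lemma is the standard packing argument behind $\B$.

\begin{lemma}\label{lem:pack}
If $\h$ is a fixed non-empty $(\ell,s)$-free family of $k$-sets, then
\[
f(n,k,\ell,s)\ge\left(\frac{|\h|}{|\partial_\ell\h|}-o(1)\right)\binom n\ell .
\]
\end{lemma}

\begin{proof}
By a theorem of Frankl and R\"odl~\cite{FR}, $\binom{[n]}\ell$ contains $(1-o(1))\binom n\ell/|\partial_\ell\h|$ copies of $\partial_\ell\h$, no two of which share an $\ell$-set. Place a copy of $\h$ on each of them. The $k$-sets containing a given $\ell$-set all come from one copy. Hence the copies are disjoint and their union is $(\ell,s)$-free.
\end{proof}

The family of all $k$-subsets of an $(\ell+sd-1)$-set is $(\ell,s)$-free, and for it the ratio in Lemma~\ref{lem:pack} is $\binom{sd-1}{d}/\binom kd$. This is the conjectured constant for $k\le2\ell$. Our counterexamples instead pack families in which $d-1$ elements of each member are unrestricted.

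\begin{lemma}\label{lem:product}
Let $d=k-\ell\le\ell$. Let $\T$ be a fixed non-empty family of $(\ell+1)$-sets which is $(j,s)$-free for all $j$ with $\ell-d+1\le j\le\ell$. Then
\[
f(n,k,\ell,s)\ge\left(\frac{|\T|}{|\partial_{\ell-d+1}\T|}-o(1)\right)\binom n\ell .
\]
\end{lemma}

\begin{proof}
Let $W$ be a set of size $N$ disjoint from all members of $\T$, and let
\[
\h=\{T\cup X:T\in\T,\ X\in\textstyle\binom{W}{d-1}\}.
\]
Suppose that $T_1\cup X_1,\dots,T_s\cup X_s$ form a Delta system with a core $Z$ of size $\ell$. Any two of the $T_i$ intersect in $Z\setminus W$, whose size lies between $\ell-d+1$ and $\ell$. So the $T_i$ are distinct and form a forbidden Delta system. Therefore $\h$ is $(\ell,s)$-free.

We have $|\h|=|\T|\binom N{d-1}$ and $|\partial_\ell\h|=|\partial_{\ell-d+1}\T|\binom{N}{d-1}+O(N^{d-2})$. Apply Lemma~\ref{lem:pack} with $N$ arbitrarily large.
\end{proof}

\subsection{Structure of Graphs with Bounded Matching Number}\label{sec:graphs}

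Put $\nu=s-1$, and let $G$ be a graph with no matching of size $s$. By the Tutte--Berge formula~\cite{LP}, the vertex set of $G$ can be partitioned into a set $S$ of size $a$ and sets $C_i$ of odd sizes $2c_i+1$, so that every edge meets $S$ or lies inside some $C_i$, and
\begin{equation}\label{eq:TB}
a+\sum_i c_i\le\nu .
\end{equation}
We first recall the extremal graph for $\phi(2,s)$ when $s$ is odd.

\begin{lemma}\label{lem:unique}
Let $s$ be odd, and let $G$ contain no Delta system with $s$ edges. Then $G$ has at most $s(s-1)$ edges, with equality only if its edges form two disjoint copies of $K_s$.
\end{lemma}

\begin{proof}
All degrees are at most $\nu$, so at most $\nu a$ edges meet $S$. The number of edges inside $C_i$ is at most $(2c_i+1)\min\{c_i,\nu/2\}\le sc_i$. It equals $sc_i$ only if $c_i=0$ or $C_i$ spans $K_s$. The result follows from~\eqref{eq:TB}.
\end{proof}

Call a positive integer \textit{low} if it is at most $\nu$, \textit{high} if it is at least $2\nu+1$, and \textit{medium} otherwise. A vertex is low, medium or high according to its degree, and isolated vertices are ignored. We give each edge two weights, determined by the classes of its ends:
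\[
\begin{array}{c|cccccc}
 & \rm LL & \rm LM & \rm MM & \rm LH & \rm MH & \rm HH\\ \hline
w_0 & 2 & 1 & 1 & 0 & 2 & 4\\[2pt]
w_1 & 2-\frac1s & 1 & 1 & 0 & \frac32+\frac3{2s} & 4+\frac3s
\end{array}
\]
Write $w_0(G)$ and $w_1(G)$ for the total weights.

\begin{lemma}\label{lem:weights}
Let $G$ have no matching of size $s$. If $s$ is even, then $w_0(G)\le(2s-1)(s-1)$. If $s\geq 3$ is odd, then $w_0(G)\le2s(s-1)$ and $w_1(G)\le(2s-1)(s-1)$.
\end{lemma}

\begin{proof}
A vertex of $C_i$ has degree at most $a+2c_i\le2\nu$, so all high vertices lie in $S$. Call $C_i$ \textit{large} if $a+2c_i\ge\nu+1$. By~\eqref{eq:TB}, at most one $C_i$ is large. All vertices of the other sets $C_i$ are low.

Suppose first that $2c_i=\nu$ for some $C_i$ which is not large. Then $s$ is odd, $a=0$, and by~\eqref{eq:TB} no set is large. So all vertices are low, and $G$ has at most $\sum_j c_j(2c_j+1)\le s\nu$ edges. Both bounds for odd $s$ follow.

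We may now assume that $2c_i+1\le\nu$ whenever $C_i$ is not large. Let $h$ be the number of high vertices. Let $C$ be the large set, with $|C|=2c+1$, and let $m$ be the number of medium vertices in $C$. If there is no large set, put $m=0$ and omit (iii) below. We bound the $w_0$-weight of four groups of edges.
\begin{enumerate}
\item[(i)] \textit{Edges meeting $S$ with no high end.} At a low or medium vertex, such edges have total weight at most $2\nu$. So they contribute at most $2\nu(a-h)$.
\item[(ii)] \textit{Edges inside a set $C_i$ which is not large.} These contribute at most $2c_i(2c_i+1)\le2\nu c_i$.
\item[(iii)] \textit{Edges inside $C$.} Charge each low vertex $1$ for every edge at it. This pays for all edges except those with two medium ends. Since $(m-1)/2\le c\le\nu-h$, the contribution is at most
\[
\binom m2+\nu(2c+1-m)\le2\nu c+\nu-hm.
\]
\item[(iv)] \textit{Edges with a high end.} There are at most $a-h+m$ medium vertices. So the contribution is at most $4\binom h2+2h(a-h+m)=2h(a-1)+2hm$.
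\end{enumerate}
Adding these bounds and using~\eqref{eq:TB}, we get
\[
w_0(G)\le\nu(2\nu+1)-h\gamma,\qquad\text{where }\gamma=2(\nu-a)+2-m.
\]
We have $m\le2(\nu-a)+1$, so $\gamma\ge1$. As $\nu(2\nu+1)=(2s-1)(s-1)$, this proves the bounds on $w_0$.

Now let $s\ge3$ and $\delta=(s-3)/(2s)\ge0$. The bounds (i)--(iii) also hold for $w_1$. In (iv), the weight of an HH edge rises by $3/s$ and that of an MH edge falls by $\delta$. Hence
\[
w_1(G)\le\nu(2\nu+1)-h\left(\gamma+\delta m-\frac{3(h-1)}{2s}\right).
\]
Since $h\le s-1$, the bracket is positive when $\gamma\ge2$. If $\gamma=1$, then $C$ exists, $c=\nu-a$ and $m=2c+1$. As $C$ is large, $c\ge1$, so $m\ge3$ and $h\le s-2$. Then
\[
\gamma+\delta m\ge\frac{5s-9}{2s}\ge\frac{3(h-1)}{2s},
\]
and the bracket is again non-negative.
\end{proof}

\section{The Delta system method}\label{sec:delta}

We now recall the form of the method that we need, and then apply it to the family of cores.

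\subsection{F\"uredi's Intersection Semilattice Lemma}

Let $\h$ be an $m$-partite family of $m$-sets with parts $V_1,\dots,V_m$. The \textit{projection} of a set is the set of indices of the parts that it meets. F\"uredi~\cite{Fu} proved the following.

\begin{lemma}[F\"uredi]\label{lem:Furedi}
For all $m$ and $s$ there is $c>0$ such that every family $\h$ of $m$-sets has an $m$-partite subfamily $\h^\star$ with the following properties.
\begin{enumerate}
\item[(i)] $|\h^\star|\ge c|\h|$.
\item[(ii)] The family $\J$ of projections of intersections of two distinct members of $\h^\star$ is closed under intersection.
\item[(iii)] Every such intersection is the core of a Delta system with $s$ members in $\h^\star$.
\end{enumerate}
\end{lemma}

We also need a theorem of Frankl and Katona~\cite{FK}. Let $D_1,\dots,D_p$ be subsets of a $q$-set, not necessarily distinct, such that $|\bigcap_{i\in I}D_i|\ne|I|-1$ for every non-empty $I\subseteq[p]$. Then $p\le q$.

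The next lemma is the rank argument of Frankl and F\"uredi~\cite{FF85,FF87}. We include the proof because we need it in terms of shadows.

\begin{lemma}\label{lem:shadow}
Let $m>\ell$ and $\max\{\ell,m-\ell-1\}\le j\le m$. There is a constant $M=M(m,s)$ such that every $(\ell,s)$-free family $\h$ of $m$-sets satisfies $|\h|\le M|\partial_j\h|$.
\end{lemma}

\begin{proof}
Take $\h^\star$ and $\J$ from Lemma~\ref{lem:Furedi}. By (iii), no member of $\J$ has size $\ell$. Let $R\subseteq[m]$ be a smallest set contained in no member of $\J$. We claim that $|R|\le\max\{\ell,m-\ell-1\}$.

Suppose $|R|\ge\ell+1$. By minimality, for each $i\in R$ there is $M_i\in\J$ with $M_i\cap R=R\setminus\{i\}$. Fix $R'\subseteq R$ of size $\ell+1$. For $i\in R'$, put
\[
N_i=M_i\cap\bigcap_{t\in R\setminus R'}M_t\qquad\text{and}\qquad D_i=N_i\setminus R.
\]
For non-empty $I\subseteq R'$, the set $\bigcap_{i\in I}N_i$ belongs to $\J$ and has size $\ell+1-|I|+|\bigcap_{i\in I}D_i|$. Hence $|\bigcap_{i\in I}D_i|\ne|I|-1$. The Frankl--Katona theorem gives $\ell+1\le m-|R|$, which proves the claim.

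Extend $R$ to a set of $j$ indices. No two members of $\h^\star$ agree on the corresponding parts, so $c|\h|\le|\h^\star|\le|\partial_j\h|$.
\end{proof}

\subsection{Application to $(\ell,s)$-free Families}

Following~\cite{OV}, the \textit{core degree} $d^\star_\F(U)$ is the largest number of members in a Delta system in $\F$ with core $U$. The key lemma says that the sets of core degree at least $s$ obey the same bound, up to a constant, as an $(\ell,s)$-free family of their own uniformity.

\begin{lemma}\label{lem:cores}
Let $\F\subseteq\binom{[n]}k$ be $(\ell,s)$-free, let $\ell<u<k$, and let $\C_u$ be the family of $u$-sets $U$ with $d^\star_\F(U)\ge s$. Then $|\C_u|=O(n^{\max\{\ell,u-\ell-1\}})$.
\end{lemma}

\begin{proof}
For each $U\in\C_u$, fix pairwise disjoint sets $P_1(U),\dots,P_s(U)\in\F(U)$. Colour the elements of $[n]$ independently and uniformly with the colours $0,1,\dots,s$. Keep $U$ if all its elements have colour $0$ and, for each $i$, all elements of $P_i(U)$ have colour $i$. Each $U$ is kept with probability at least $(s+1)^{-sk}$. So for some colouring the family $\C'$ of kept sets has size at least $(s+1)^{-sk}|\C_u|$.

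Suppose $U_1,\dots,U_s\in\C'$ form a Delta system with core $Z$. The sets $P_i(U_i)$ have distinct non-zero colours, so they are disjoint from each other and from every $U_j$. Therefore the sets $U_i\cup P_i(U_i)$ form a Delta system in $\F$ with core $Z$, and $|Z|\ne\ell$. Thus $\C'$ is $(\ell,s)$-free, and Lemma~\ref{lem:shadow} gives the bound.
\end{proof}

Now let $k\ge2\ell+2$, so that $r=k-\ell-1\ge\ell+1$. Call an $r$-set $X$ \textit{bad} if $\F(X)$ contains a Delta system with $s$ members, and \textit{good} otherwise. The members of $\F(X)$ have size $\ell+1$, so a good set lies in at most $\phi(\ell+1,s)$ members of $\F$.

\begin{lemma}\label{lem:bad}
Let $k\ge2\ell+2$ and let $\F\subseteq\binom{[n]}k$ be $(\ell,s)$-free. Then there are $O(n^{r-1})$ bad sets, and all but $O(n^{r-1})$ members of $\F$ contain a good set.
\end{lemma}

\begin{proof}
Let $X$ be bad, and let $C$ be the core of a Delta system with $s$ members in $\F(X)$. Then $X\cup C\in\C_u$ for some $u$ with $r\le u\le k-1$. For these $u$ we have $u>\ell$ and $\max\{\ell,u-\ell-1\}\le r-1$. By Lemma~\ref{lem:cores} there are $O(n^{r-1})$ choices for $X\cup C$, and each contains at most $2^k$ bad sets.

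Let $\F_0$ consist of the members of $\F$ containing no good set. It is $(\ell,s)$-free, and every set in $\partial_r\F_0$ is bad. By Lemma~\ref{lem:shadow}, $|\F_0|\le M|\partial_r\F_0|=O(n^{r-1})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:exact}}\label{sec:proof1}

The bound in Theorem~\ref{thm:main} is now immediate. For stability, we examine when it is nearly attained.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The family $\A$ has size $\phi\binom{n-|Y|}{r}$, which gives the lower bound. Let $\F$ be $(\ell,s)$-free. There are at most $\phi\binom nr$ pairs $(F,X)$ with $F\in\F$ and $X\subseteq F$ good. By Lemma~\ref{lem:bad}, all but $O(n^{r-1})$ members of $\F$ occur in such a pair. This gives the upper bound.

Suppose now that $|\F|=(\phi-o(1))\binom nr$. By the same count, all but $o(n^r)$ members $F$ of $\F$ contain exactly one good set. For such $F$, write $X(F)$ for that set and put $K(F)=F\setminus X(F)$.

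\medskip
We first show that the sets $K(F)$ mostly lie in a small set. Let $b(v)$ be the number of bad sets containing $v$. By Lemma~\ref{lem:bad}, $\sum_v b(v)=O(n^{r-1})$. Hence the set
\[
Q=\{v:b(v)>n^{r-1}/\log n\}
\]
has size $O(\log n)$. If $v\in K(F)$, then $(X(F)\setminus\{x\})\cup\{v\}$ is bad for every $x\in X(F)$. So the family $\{X(F):v\in K(F)\}$ has at most $b(v)$ sets in its $(r-1)$-shadow. By~\eqref{eq:KK}, the number of $F$ with $K(F)\not\subseteq Q$ is at most
\[
\phi\sum_{v\notin Q}b(v)^{r/(r-1)}\le\frac{\phi n}{(\log n)^{1/(r-1)}}\sum_v b(v)=o(n^r).
\]
Also, at most $\phi|Q|n^{r-1}=o(n^r)$ members $F$ have $X(F)\cap Q\ne\emptyset$. For $K\in\binom{Q}{\ell+1}$, let $\X_K$ be the family of $r$-sets $X\subseteq[n]\setminus Q$ with $K\cup X\in\F$. We have shown that
\begin{equation}\label{eq:sum}
\sum_K|\X_K|\ge(\phi-o(1))\binom nr .
\end{equation}

While some $(r-1)$-set lies in at least one but fewer than $sk$ members of some $\X_K$, delete those members from $\X_K$. This removes $O(|Q|^{\ell+1}n^{r-1})$ sets in all, so~\eqref{eq:sum} still holds. Afterwards, if $X\in\X_K$ and $W$ has fewer than $sk$ elements, we can replace the elements of $X\cap W$ one at a time. This produces a member of $\X_K$ which contains $X\setminus W$ and avoids $W$.

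\medskip
Next we claim that for every $(r-1)$-set $Z$, the family $\K_Z=\{K:Z\in\partial_{r-1}\X_K\}$ contains no Delta system with $s$ members. Suppose that $K_1,\dots,K_s$ is one, with core $C$. Since $|C|\le\ell\le r-1$, we may choose $Z'\subseteq Z$ of size $\ell-|C|$. By the replacement property, we can successively choose $X_i\in\X_{K_i}$ containing $Z'$ and avoiding $\bigcup_{j<i}X_j\setminus Z'$. The sets $K_i\cup X_i$ then form a Delta system in $\F$ with core $C\cup Z'$ of size $\ell$, a contradiction.

Put $\sigma_K=|\partial_{r-1}\X_K|/\binom n{r-1}\le1$. The claim gives $|\K_Z|\le\phi$ for every $Z$. Together with~\eqref{eq:KK} and~\eqref{eq:sum}, this yields
\[
\phi-o(1)\le\sum_K\sigma_K^{r/(r-1)}\le\sum_K\sigma_K\le\phi .
\]
Since $1-\sigma\le(r-1)(1-\sigma^{1/(r-1)})$ on $[0,1]$, it follows that $\sum_K\sigma_K(1-\sigma_K)=o(1)$. So the values $\sigma_K\le1/2$ have sum $o(1)$, and each remaining value is $1-o(1)$. There are therefore exactly $\phi$ sets $K$ with $\sigma_K>1/2$. They all belong to a common $\K_Z$, so they contain no Delta system with $s$ members. By~\eqref{eq:KK}, the other sets $K$ contribute $o(n^r)$ to~\eqref{eq:sum}. Hence each of these $\phi$ sets has $|\X_K|=(1-o(1))\binom nr$.
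\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We first check that $\E$ is $(1,s)$-free. Consider a Delta system in $\E$ with core $\{v\}$. If $v\in A$, then each member contains a further element of $A$, so there are at most $s-1$ members. The same holds if $v\in B$. If $v\notin A\cup B$, then each member contains a pair from $A$ or a pair from $B$, and these pairs are disjoint. As $s$ is odd, there are again at most $s-1$ members.

Let $\F$ be a largest $(1,s)$-free family, and put $r=k-2\ge2$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:unique}, we may choose $A$ and $B$ so that every pair $K\in\binom A2\cup\binom B2$ lies in $(1-o(1))\binom nr$ members of $\F$. Call a set $K\cup X$ \textit{missing} if $K$ is such a pair, $X$ is an $r$-set disjoint from $A\cup B$, and $K\cup X\notin\F$. The missing sets belong to $\E\setminus\F$, and there are $o(n^r)$ of them.

Suppose $F\in\F$ and $F\cap A=\{v\}$. For each of the $s-1$ elements $a\in A\setminus\{v\}$, we can greedily choose a member $\{v,a\}\cup X_a$ of $\F$ so that the sets $X_a$ are disjoint from each other and from $F\cup A\cup B$. Together with $F$, these members form a Delta system with core $\{v\}$, which is impossible. The same applies to $B$. So every member of $\F\setminus\E$ is disjoint from $A\cup B$.

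Let $W$ be the union of the members of $\F\setminus\E$, and suppose $W\ne\emptyset$. Fix $s-1$ disjoint pairs $K_1,\dots,K_{s-1}\in\binom A2\cup\binom B2$. Let $v\in F\in\F\setminus\E$. We claim that for some $i$, at least $\frac12\binom{n-2s-1}{r-1}$ sets $K_i\cup X$ with $v\in X$ are missing. Otherwise we could greedily choose members $K_i\cup X_i$ of $\F$, for $1\le i\le s-1$, which meet each other and $F$ exactly in $\{v\}$.

Each missing set is counted in this way for at most $r$ elements $v$. So there are $\Omega(|W|n^{r-1})$ missing sets, and in particular $|W|=o(n)$. On the other hand, Lemma~\ref{lem:shadow} gives
\[
|\F\setminus\E|\le M\binom{|W|}{r}=o(|W|n^{r-1}),
\]
since $r\ge2$. Hence $|\F|<|\E|$ for large $n$, a contradiction. Thus $\F\subseteq\E$, and so $\F=\E$.
\end{proof}

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:false}}\label{sec:proof2}

For Theorem~\ref{thm:two}, we sum the weights of Section~\ref{sec:graphs} over the links of all $(k-2)$-sets.

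\begin{proof}[Proof of Theorem \ref{thm:two}]
Lemma~\ref{lem:pack}, applied to the complete family, gives the lower bound except when $k=4$ and $s$ is odd. In that case let $\T$ consist of the triples of cells of an $(s+1)\times(s+1)$ grid which lie in one row or in one column. The link of a cell consists of two disjoint copies of $K_s$, and so has no matching of size $s$. Every pair of cells lies in at most $s-1$ triples. Thus $\T$ is both $(1,s)$-free and $(2,s)$-free. Lemma~\ref{lem:product} gives the lower bound, because
\[
\frac{|\T|}{|\partial_1\T|}=\frac{2(s+1)\binom{s+1}{3}}{(s+1)^2}=\frac{s(s-1)}{3}.
\]

For the upper bound, let $\F\subseteq\binom{[n]}k$ be $(k-2,s)$-free. The link of each $(k-2)$-set is a graph with no matching of size $s$. Use the weighting $w=w_1$ if $s$ is odd and $k\ge5$, and $w=w_0$ otherwise. By Lemma~\ref{lem:weights}, every link has weight at most $\lambda\binom k2$.

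Each $F\in\F$ gives an edge $uv$ in the link of $F\setminus\{u,v\}$ for each of its $\binom k2$ pairs. It suffices to show that these edges have total weight at least $\binom k2$. Indeed, summing over $F$ then gives
\[
\binom k2|\F|\le\lambda\binom k2\binom n{k-2}.
\]

Call $v\in F$ low, medium or high according to the number of members of $\F$ containing $F\setminus\{v\}$. This number is the degree of $u$ in the link of $F\setminus\{u,v\}$. So the weight of the edge $uv$ is the table entry for the classes of $u$ and $v$. Suppose $F$ has $x$ low, $y$ medium and $z$ high elements, and let $e$ be the total weight minus $\binom k2$. If $z=0$, then every weight is at least $1$ and $e\ge0$. So assume $z\ge1$.

\medskip
For $w=w_0$ we have
\[
e=\binom x2-xz+yz+3\binom z2 .
\]
If $z=1$, then $x+y\ge3$. The quantity $\binom x2-x$ is negative only for $x\in\{1,2\}$, where it equals $-1$ and $y\ge1$. So $e\ge0$. If $z\ge2$, then $\binom x2-xz\ge-\binom{z+1}{2}$ for every integer $x$, and therefore
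\begin{equation}\label{eq:z}
\binom x2-xz+3\binom z2\ge z(z-2)\ge0 .
\end{equation}

\medskip
For $w=w_1$ we have $k\ge5$. With $t=1/s\in(0,1/3]$,
\[
e=(1-t)\binom x2-xz+\frac{1+3t}{2}\,yz+(3+3t)\binom z2 .
\]
This is affine in $t$, so it is enough to check $t=0$ and $t=1/3$.

Let $t=0$. If $z\ge2$, then $e\ge0$ by~\eqref{eq:z}. If $z=1$, then $x+y\ge4$. So $y\ge2$ when $x\in\{1,2\}$, and $e=\binom x2-x+y/2\ge0$.

Let $t=1/3$, so that
\[
e=\frac{x(x-1)}3-xz+yz+2z(z-1).
\]
If $z=1$, then $e=x(x-4)/3+y$. This is non-negative for $x\ge4$. For $x\le3$ it is at least $(4-x)(1-x/3)\ge0$. If $z=2$, then $e=(x-3)(x-4)/3+2y\ge0$. If $z\ge3$, then minimizing over real $x$ gives
\[
e\ge2z(z-1)-\frac{(3z+1)^2}{12}=\frac{15z^2-30z-1}{12}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Let $\T$ be the complete $(\ell+1)$-partite family with parts of size $s-1$. It contains no Delta system with $s$ members, since such a system would need $s$ distinct elements in any part missed by its core. We have
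\[
|\T|=(s-1)^{\ell+1}\qquad\text{and}\qquad|\partial_{\ell-d+1}\T|=\binom{\ell+1}{d}(s-1)^{\ell-d+1}.
\]
So Lemma~\ref{lem:product} gives the stated bound. The ratio of its constant to the conjectured one is
\[
\rho=\frac{(s-1)^d}{\binom{sd-1}{d}}\cdot\frac{\binom{\ell+d}{d}}{\binom{\ell+1}{d}} .
\]

Let $d=\ell$ and $s\to\infty$. Using $1+x\ge2^x$ on $[0,1]$, we get
\[
\rho\longrightarrow\frac1\ell\prod_{i=2}^{\ell}\left(1+\frac i\ell\right)\ge\frac{2^{(\ell+1)/2-1/\ell}}{\ell}.
\]
The last expression exceeds $1$ at $\ell=3$ and increases from there on. This proves the first consequence.

Now let $s\ge3$ and $0.96\ell\le d\le\ell$. Since $\binom{sd}{d}\le(s^s/(s-1)^{s-1})^d$, the first factor of $\rho$ is at least $(1-1/s)^{sd}\ge(8/27)^d$. By Stirling's formula, the natural logarithm of the second factor is $d\,g(\ell/d)+O(\log\ell)$, where
\[
g(x)=(x+1)\ln(x+1)-2x\ln x+(x-1)\ln(x-1).
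\]
The function $g$ is decreasing, as $g'(x)=\ln(1-x^{-2})$. Moreover $\ell/d\le25/24$, $g(25/24)>1.239$ and $\ln(27/8)<1.217$. Hence $\ln\rho\ge0.022d-O(\log\ell)$, with an absolute implied constant. This is at least $\ell/50$ for large $\ell$.
\end{proof}

\section{Concluding Remarks}

We have not decided the first formula of Conjecture~\ref{conj:FF} in its one remaining case, $k=2\ell+1$. There $r=\ell$, and Lemma~\ref{lem:cores} no longer makes the bad sets negligible. In the family $\B$, almost every $\ell$-set is bad.

\medskip
For $k\le2\ell+1$, Lemmas~\ref{lem:pack} and~\ref{lem:shadow} show that $f(n,k,\ell,s)/\binom n\ell$ tends to the finite limit
\[
\lambda(k,\ell,s)=\sup\frac{|\h|}{|\partial_\ell\h|},
\]
where the supremum is over all non-empty finite $(\ell,s)$-free families $\h$ of $k$-sets. Our counterexamples do not apply to $s=2$, where the conjectured value may still be correct. For large $s$ it is natural to ask whether one of the two constructions used here is always nearly optimal. For fixed $k\le2\ell+1$ and $d=k-\ell$, is it true that
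\[
\lim_{s\to\infty}\frac{\lambda(k,\ell,s)}{s^d}=\max\left\{\frac{d^d}{d!\binom kd},\ \frac1{\binom{\ell+1}{d}}\right\}?
\]
By Theorem~\ref{thm:two} and~\cite{CF}, the answer is yes for $d=2$.

\medskip
The upper bound of Theorem~\ref{thm:two} holds for every $n$. Outside the exceptional case, it is attained by $\B$ whenever a Steiner system $S(k-2,k+2s-3,n)$ exists. By Keevash's theorem~\cite{Kee}, this happens for all large $n$ satisfying the divisibility conditions. It would be interesting to find the exact value of $f(n,4,2,s)$ for odd $s$, and of $f(n,4,1,s)$ for even $s\ge4$.

\end{document}
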